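# Gelfand duality for C\*-algebras and von Neumann algebras via quantales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulvey proposed the quantale $\operatorname{Max}A$ of closed subspaces as the spectrum of a unital C\*-algebra $A$. We determine all homomorphisms between these quantales. In dimension at least four we characterize the quantales by axioms that presuppose no scalars, linear structure or norm. After a choice between two orientations, $\operatorname{Max}$ becomes an equivalence of categories. The same results hold for von Neumann algebras and normal homomorphisms. We also settle a problem of Egger and Kruml: the spectrum of a von Neumann algebra belongs to a strong Girard couple if and only if the algebra is of type I.

## 1. Introduction

Unless stated otherwise, a *quantale* is a unital involutive quantale, with unit $e$, top $\top$ and bottom $0$. Homomorphisms preserve joins, products, $e$ and the involution. Algebras and their homomorphisms are unital. We write $[x]$ for the span of a vector $x$.

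For a C\*-algebra $A$, $\operatorname{Max}A$ is the quantale of norm-closed subspaces. The product of two subspaces is the closed span of their pointwise product. For a von Neumann algebra $M$, $\operatorname{Max}_{uw}M$ is defined in the same way using the ultraweak topology.

### Previous results

Quantales were introduced in order to extend Gelfand duality to noncommutative algebras. The main results in that direction are as follows.

- Borceux, Rosický and Van den Bossche [BRV] recovered postliminal C\*-algebras from their quantales of right ideals. Mulvey and Pelletier [MP] recovered the irreducible representations of any $A$ from $\operatorname{Max}A$.
- Kruml, Pelletier, Resende and Rosický [KPRR] sought to describe the image of $\operatorname{Max}$. They showed that this functor is faithful but has no adjoint.
- Kruml and Resende [KR] raised the possibility of an equivalence with some category of quantales, and found an automorphism of $\operatorname{Max}\mathbb C^2$ not induced by an algebra automorphism. Resende [R] showed that a natural topology excludes that automorphism. Both papers state that $\operatorname{Max}A$ determines $A$ up to isomorphism. This needs a correction, given below.
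- Egger and Kruml [EK] constructed strong Girard couples over $\operatorname{Max}_{uw}M$ for $M=\prod B(H_i)$. They asked whether this extends to all von Neumann algebras, and for a description of normal morphisms in this setting.

I know of no earlier characterization of these spectra, or description of the homomorphisms between them.

### New results

Let $\theta$ be an injective endomorphism of the group $\mathbb C^\times$ commuting with conjugation. It defines an endomorphism $k_\theta$ of $\operatorname{Max}\mathbb C^2$ that fixes $0$, $\top$ and the two axes, and sends $[(z,1)]$ to $[(\theta z,1)]$.

**Theorem A (morphisms).** Let $h:\operatorname{Max}A\to\operatorname{Max}B$ be a homomorphism, and let $n=\dim h(\top)$.

1. If $n\ge3$, then $h=\operatorname{Max}f$ for a unique linear or conjugate-linear \*-homomorphism $f$.
2. If $n\le1$, then $h=\operatorname{Max}f$ for a unique linear \*-homomorphism $f$.
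3. If $n=2$, then $h=\operatorname{Max}\iota\circ k_\theta\circ\operatorname{Max}\pi$ for some $\theta$, a surjective \*-homomorphism $\pi:A\to\mathbb C^2$, and an injective one $\iota:\mathbb C^2\to B$.

The same holds for $\operatorname{Max}_{uw}$, with all maps normal.

**Corollary.** $\operatorname{Max}A\cong\operatorname{Max}B$ if and only if $A\cong B$ or $A\cong B^{\mathrm{op}}$.

The second alternative is missing from [KR], and it cannot be omitted. The conjugate algebra $\overline B\cong B^{\mathrm{op}}$ has literally the same quantale as $B$, and Connes [C] constructed a factor not isomorphic to its opposite. The argument in [KR, §2] overlooks that an isomorphism of Hilbert lattices can be antiunitary.

The axioms in the next theorem are stated in Section 2, using only joins, products and the involution.

**Theorem B (objects).** Let $Q$ be a quantale.

1. $Q\cong\operatorname{Max}A$ for a C\*-algebra of dimension at least $4$ if and only if $Q$ satisfies (A1)–(A6) and its space of states is compact.
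2. $Q\cong\operatorname{Max}_{uw}M$ for a von Neumann algebra of dimension at least $4$ if and only if $Q$ satisfies (A1)–(A6), is a von Neumann quantale, and its space of states is sequentially complete.

Each such quantale has exactly two *orientations*, defined in Section 6.

**Theorem C (duality).** $\operatorname{Max}$ is an equivalence from C\*-algebras of dimension at least $4$, with \*-homomorphisms, to the oriented quantales of Theorem B(1), with oriented homomorphisms. Likewise, $\operatorname{Max}_{uw}$ is an equivalence from von Neumann algebras of dimension at least $4$, with normal \*-homomorphisms, to the oriented quantales of Theorem B(2).

As for locales, maps of the corresponding "spaces" go in the opposite direction. The dimension bound excludes only $0,\mathbb C,\mathbb C^2,\mathbb C^3$, which can be adjoined by hand. The no-go theorems of [KPRR, BH] do not apply, because $\operatorname{Max}C(X)$ is larger than the topology of $X$.

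**Theorem D (the Egger–Kruml problem).** Let $z_IM$ be the type I summand of a von Neumann algebra $M$. Every Girard couple $\phi:C\to\operatorname{Max}_{uw}M$ satisfies $\phi(\top)\subseteq z_IM$, and some Girard couple attains equality. In particular, a strong Girard couple exists if and only if $M$ is of type I.

The use of projective geometry on lattices of closed subspaces goes back to Mackey [Ma]. Defining order projectively goes back to von Staudt and Pieri. Orientation plays the same role here as in the characterization of state spaces by Alfsen, Hanche-Olsen and Shultz [AHS]. Standard facts about operator algebras can be found in [P2, T].

## 2. The axioms

A *line* is the join of two distinct atoms.

**(A1) Geometry.** Every element is a join of atoms and a meet of coatoms. If $a\not\le x$ is an atom, then $x\vee a$ covers $x$. If $m\not\ge x$ is a coatom, then $x$ covers $x\wedge m$. Every line contains at least three atoms, Pappus's theorem holds, and $Q$ has height at least $4$.

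By the coordinatization theorem [MM, Theorem 33.7], such a lattice is the lattice of closed subspaces of a dual pair. That is, there are a vector space $V$ of dimension at least $4$ over a field $K$, and a separating space $W$ of linear functionals on $V$, such that $Q$ consists of the intersections of kernels of members of $W$. The field is commutative by Pappus's theorem.

Finite-dimensional subspaces are closed, and a functional lies in $W$ exactly when its kernel is closed. A *projectivity* between lines is a composite of central projections. Projectivities are exactly the maps induced by linear isomorphisms.

**(A2) Atoms.** The unit $e$ is an atom. A product of two atoms is an atom or $0$.

**(A3) Invertibles.** Every line containing $e$ is a join of invertible elements. Every atom lies below a finite join of unitaries, that is, elements with $uu^*=u^*u=e$.

An *observable* is a self-adjoint line $\ell\ge e$. Its *values* are the self-adjoint atoms of $\ell$ other than $e$. For distinct values, say that $a$ is *between* $b$ and $c$ if no projectivity $\pi$ of $\ell$ fixing $e$ and $a$ satisfies $\pi(\pi(b)^*)=c$.

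**(A4) Order.** Every observable has at least three values and contains an atom that is not self-adjoint. Of any three distinct values, exactly one is between the other two.

A *state* is a self-adjoint coatom $m$ satisfying the Cauchy–Schwarz condition
$$x^*x\le m\ \Longrightarrow\ \top x\le m .$$
Let $S$ be the set of states. A state does not contain $e$, so it assigns a value $m\wedge\ell$ to each observable $\ell$.

**(A5) Enough states.** Every coatom lies above a finite meet of states.

Lemma 4.1 will show that betweenness comes from a linear order. Give the values of each observable the order topology, and give $S$ the weakest topology making every map $m\mapsto m\wedge\ell$ continuous.

A self-adjoint atom $a\ne e$ divides the other values of $e\vee a$ into two rays. Their preimages in $S$ are the two *sides* of $a$. A *cut* is a pair $(U_+,U_-)$ of nonempty open subsets of $S$ that agrees, on each finite subset of $S$, with the pair of sides of some self-adjoint atom.

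**(A6) Dedekind's axiom.** Every cut is the pair of sides of a self-adjoint atom.

We call $S$ *sequentially complete* if every sequence of states whose values converge on every observable converges in $S$. As in [EK], $Q$ is a *von Neumann quantale* if every right-sided element ($r\top\le r$) is the right annihilator of its left annihilator.

### Two facts from projective geometry

**(P1)** (Fundamental theorem, in the form of Faure [F].) Let $V,V'$ be vector spaces over fields. Suppose $\rho$ assigns to each $x\in V$ a subspace of $V'$ of dimension at most one, with $\rho(0)=0$ and
$$z\in[x]+[y]\ \Longrightarrow\ \rho(z)\subseteq\rho(x)+\rho(y).$$
If these subspaces span at least three dimensions, then $\rho(x)=[f(x)]$ for a map $f$ that is semilinear with respect to a field homomorphism.

**(P2)** Let $f,f'$ be additive maps into a vector space, with $f'(x)\in[f(x)]$ for all $x$. If the range of $f$ spans at least two dimensions, then $f'$ is a scalar multiple of $f$.

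To prove (P2), evaluate at $x+y$. This shows that the ratios at $x$ and $y$ agree whenever $f(x),f(y)$ are independent, and hence whenever both are nonzero.

## 3. Proof of Theorem A

We treat both topologies together and may assume $B\ne0$. Multiplication by an invertible element of a quantale is a lattice automorphism. Since $e$ is an atom, every invertible element is therefore an atom. In particular, $h[g]$ is an atom for every invertible $g\in A$.

**The case $n\ge3$.** Let $x\in A$ and let $g$ be invertible. For small $t\neq 0$, $g+tx$ is invertible, so
$$h[x]\vee h[g]=h[g+tx]\vee h[g]$$
has dimension at most two. If $h[x]$ had dimension two, it would contain every $h[g]$, and hence $h(\top)$. Thus $\dim h[x]\le1$.

By (P1), $h[x]=[f(x)]$ for a map $f$ that is semilinear with respect to an endomorphism $\sigma$ of $\mathbb C$. Rescale so that $f(1)=1$. By (P2), this determines $f$.

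For invertible $g$, the additive maps $x\mapsto f(gx)$ and $x\mapsto f(g)f(x)$ are pointwise proportional and have the same nonzero value at $1$. By (P2) they are equal. Every element is a sum of invertibles, so $f$ is multiplicative. Comparing $f(x^*)^*$ with $f(x)$ in the same way shows that $f$ preserves the involution.

It follows that $\sigma$ commutes with conjugation. It therefore restricts to an endomorphism of $\mathbb R$, which must be the identity. So $f$ is linear or conjugate-linear.

Let $\omega$ be a continuous functional on $B$. The kernel of $\omega\circ f$ is the largest $X\in\operatorname{Max}A$ with $h(X)\le\ker\omega$, so it is closed. In the ultraweak case this proves that $f$ is normal. Finally, $h=\operatorname{Max}f$, since both maps preserve joins and they agree on atoms.

**The case $n=1$.** The largest $I$ with $h(I)=0$ is a proper closed ideal, and $h[x]=e$ for $x\notin I$. Thus $A/I$ has no zero divisors, so functional calculus gives $A/I=\mathbb C$. The corresponding character induces $h$, and it is determined by its kernel.

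**The case $n=2$.** Here $h(\top)$ is a two-dimensional unital \*-subalgebra $\iota(\mathbb C^2)$. Applying the previous case to its two coordinates gives continuous characters $\chi_1,\chi_2$, and $h$ vanishes on $\ker\chi_1\cap\ker\chi_2$. The characters differ, since otherwise $h(\top)=h(e\vee\ker\chi_1)=e$.

Put $\pi=(\chi_1,\chi_2)$. Then $h=\operatorname{Max}\iota\circ k\circ\operatorname{Max}\pi$, where $k$ is an endomorphism of $\operatorname{Max}\mathbb C^2$ fixing $\top$ and both axes. The remaining atoms form the group $\mathbb C^\times$. The map $k$ is injective on this group, since two distinct atoms have join $\top$. Hence $k=k_\theta$ for some $\theta$. ∎

For the Corollary, note that when $h$ is an isomorphism and $n\ge3$, the map $f$ is bijective. In dimension at most two, the dimension determines the algebra.

## 4. Recovering the field and the algebra

Assume (A1)–(A5). Fix $V,W,K$ as in Section 2, and a vector $1$ spanning $e$. By (P1) and (P2), every lattice automorphism of $Q$ is induced by a semilinear bijection, unique up to a scalar.

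In particular, the involution is induced by a unique semilinear map $x\mapsto x^*$ with $1^*=1$, and this map satisfies $x^{**}=x$. Write $k\mapsto\bar k$ for the associated automorphism of $K$, and $K_0$ for its fixed field.

**Lemma 4.1.** $K$ is a quadratic extension of $K_0$, and $K_0$ is an ordered field whose positive elements are $K_+=\{k\bar k:k\ne0\}$. The observables are the spaces $[1]+[a]$ with $a=a^*\notin e$. Their values are $[a-t]$ for $t\in K_0$, with the betweenness of $K_0$.

*Proof.* Observables exist: for $x\notin e$, either $[1]+[x+x^*]$ or $[1]+[x]$ is one. If $*$ were linear, it would have three eigenlines on an observable, and so would fix all its atoms. This contradicts (A4).

Thus $K/K_0$ is a quadratic Galois extension, and every \*-invariant subspace is spanned by self-adjoint vectors. This gives the description of observables and values.

Give $[a-z]$ the coordinate $z$. The projectivities fixing $e$ and $r\in K_0$ are $z\mapsto r+k(z-r)$ with $k\neq0$. Hence $r$ is between $s$ and $t$ exactly when
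$$(t-r)/(s-r)\notin K_+. \tag{1}$$
By (A4), $K_0$ has an element $t\ne0,1$, and for every such $t$ exactly one of
$$t,\qquad 1-t,\qquad (t-1)/t$$
lies outside the group $K_+$. Their product is $-(1-t)^2\in-K_+$, so the exceptional one lies in $-K_+$. Therefore $-1\notin K_+$ and $K_0^\times=K_+\sqcup-K_+$. Taking $t\in-K_+$ gives $1+K_+\subseteq K_+$. So $K_+$ defines a field ordering, and (1) is its betweenness relation. ∎

In particular, $K$ is infinite.

**Proposition 4.2.** $V$ has an associative $K$-bilinear product with unit $1$ such that $[x][y]=[xy]$ and $(xy)^*=y^*x^*$. The space $W$ is invariant under $\omega\mapsto\omega(a\,\cdot\,b)$.

*Proof.* Let $G$ be the set of vectors spanning invertible elements of $Q$. Invertible elements are atoms, so $G$ spans $V$ by (A3). For $u\in G$, let $L_u$ and $R_u$ be the semilinear bijections inducing left and right multiplication by $[u]$, normalized by $L_u1=R_u1=u$.

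*Step 1: these maps are linear.* By symmetry it suffices to consider $T=L_u$. The claim is clear for $u\in e$, so suppose $P=[1]+[u]$ has dimension two. Call $y$ *generic* if $1,u,y,Ty$ are independent.

(a) Suppose no vector is generic. Then $Ty\in P+[y]$ for all $y\notin P$. For $p\in P$ we get $Tp=T(y+p)-Ty\in P+[y]$ for every such $y$. Since $\dim V/P\ge2$, this gives $TP\subseteq P$.

By (P2), $T$ acts on $V/P$ as a scalar $\kappa$, which is nonzero because $T$ is onto. Hence $T$ is linear, and $(T-\kappa)V\subseteq P$.

(b) Suppose $y$ is generic, and put $w=1+u$. We have $[w]\le e\vee[u]$ and $e\le[w]\vee[u]$. By (A2), each nonzero $x\in[1]+[y]$ therefore satisfies
$$[w][x]=[x+\beta(x)Tx]$$
for a unique scalar $\beta(x)$. If $x,x'\in[1]+[y]$ are independent, then so are $x,x',Tx,Tx'$. The inclusion $[w][x+x']\le[w][x]\vee[w][x']$ then forces $\beta(x)=\beta(x')$.

So $\beta$ is constant, equal to $\beta(1)=1$. Taking $x=\lambda1$ gives $T(\lambda1)=\lambda u$, so $T$ is linear. We have also shown that
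$$[w][y]=[y+Ty]\quad\text{for every generic }y. \tag{2}$$

*Step 2: $T=L_u$ commutes with $R=R_v$.* Associativity in $Q$ gives $TR=cRT$ for a nonzero scalar $c$. Again we may assume $u\notin e$.

In case (a), $\ker(T-\kappa)$ has dimension at least two, and $R$ embeds it in $\ker(T-c\kappa)$. If $c\ne1$, the latter space lies in $(T-\kappa)V\subseteq P$, and so equals $P$. This is impossible because $T1=u\notin e$.

In case (b), choose $y$ such that both $y$ and $Ry$ are generic. This is possible: if $y_0$ is generic, each condition fails for only finitely many $t$ on the family $(1-t)y_0+tR^{-1}y_0$. By (2),
$$[Ry+cRTy]=[w]([y][v])=([w][y])[v]=[Ry+RTy].$$
Hence $c=1$.

*Step 3: the product.* The span $\mathcal L$ of the maps $L_u$ is a unital algebra commuting with every $R_v$. The map $\mathcal L\to V$, $T\mapsto T1$, is onto. It is injective because $Tv=R_vT1$ for $v\in G$.

Transport the product of $\mathcal L$ to $V$, and call the resulting algebra $A$. Then $L_ux=ux$ and $R_ux=xu$. So $[x][y]=[xy]$ whenever one factor lies in $G$. For $u\in G$, (P2) gives $(ux)^*=x^*u^*$, and additivity extends this to all $u$.

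*Step 4: arbitrary factors.* By (A3), every line through an invertible atom contains another invertible atom. Hence, for $g\in G$ and $x,y\in A$,
$$[gy]+[x][y]=[gy]+[xy]. \tag{3}$$
Call $(x,y)$ *bad* if $[x][y]\ne[xy]$. For a bad pair put $E=[x][y]+[xy]$. Then $\dim E\le2$, and $E\subseteq Ay$ by (3).

If some $gy$ lay outside $E$, intersecting (3) with $E$ would give $[x][y]=[xy]$. Thus $E=Ay$, and symmetrically $E=xA$. In particular, every bad pair satisfies $x\in Ay$.

Let $J=\{z:zy=0\}$. If $z\in J\setminus E$, then neither $(z,y)$ nor $(x+z,y)$ is bad. This gives $[z][y]=0$ and
$$[x][y]=[x+z][y]=[xy],$$
a contradiction. So $J\subseteq E$, and
$$4\le\dim A=\dim J+\dim E\le4.$$
It follows that $J=E$ has dimension two. But then $x\in J$, so $xy=0$ and $\dim E\le1$. Hence there are no bad pairs.

Finally, for $\omega\in W$ the kernel of $\omega(a\,\cdot\,b)$ is the largest $X\in Q$ with $[a]X[b]\le\ker\omega$. It is therefore closed. ∎

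Thus $Q$ is the quantale of $W$-closed subspaces of the \*-algebra $A$.

**Lemma 4.3.** The states of $Q$ are the kernels of the hermitian functionals $\omega\in W$ with $\omega(1)=1$ and $\omega(x^*x)\ge0$ for all $x$.

*Proof.* Such kernels are states by the Cauchy–Schwarz inequality. Conversely, write a state as $\ker\omega$ with $\omega(1)=1$. Self-adjointness makes $\omega$ hermitian.

Suppose $\omega(x^*x)<0$. Then $y=x-\omega(x)1$ satisfies $\omega(y)=0$ and $\omega(y^*y)<0$. By Lemma 4.1, $\omega(y^*y)=-k\bar k$ with $k\ne0$. Now $z=y+k1$ satisfies $\omega(z^*z)=0$ and $\omega(z)\ne0$, contrary to the definition of a state. ∎

We identify $S$ with this $K_0$-convex set of functionals. By (A5), $S$ spans $W$, so it separates the points of $A$. For $a=a^*$ put $\hat a(\omega)=\omega(a)$. These functions generate the topology of $S$, and the sides of $[a]$ are $\{\hat a>0\}$ and $\{\hat a<0\}$.

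## 5. Proof of Theorem B

**Lemma 5.1.** Under (A1)–(A6), $K_0=\mathbb R$ and $K=\mathbb C$ with its usual conjugation.

*Proof.* If $K_0$ is not Dedekind complete, it is the union of nonempty open sets $D_-<D_+$. Take a self-adjoint $a\notin e$. The function $\hat a$ is nonconstant, so after replacing $a$ by a suitable $\alpha a+\beta$ it takes values in both sets.

The sets $U_\pm=\hat a^{-1}(D_\pm)$ form a cut, since on each finite set they agree with the sides of some $[a-t]$. By (A6) they are the sides of an atom $[b]$. By convexity, $\hat b$ vanishes at some state. This contradicts $U_+\cup U_-=S$. ∎

**Lemma 5.2.** Assume (A1)–(A5) and $K_0=\mathbb R$. Then (A6) holds if and only if every continuous affine function $S\to\mathbb R$ has the form $\hat a$.

*Proof.* Assume (A6), and let $g$ be continuous, affine and nonconstant. After subtracting a constant, we may assume that $g$ takes both signs.

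A real linear relation among states has coefficient sum zero, so it amounts to an equality of convex combinations. Thus $g$ respects all such relations, and on each finite set it agrees with some $\hat a$. Therefore $U_\pm=\{\pm g>0\}$ is a cut, and (A6) gives an $\hat a$ with the same sign as $g$ everywhere.

Rescale so that the two functions agree at some $\varphi_0\in U_+$. For $\psi\in U_-$, they vanish at the same point of the segment from $\varphi_0$ to $\psi$, so they agree at $\psi$. The same argument now gives agreement on $U_+$. Elsewhere both vanish.

For the converse, it suffices to show that every cut has the form $U_\pm=\{\pm g>0\}$ with $g$ continuous and affine. Fix $\varphi_0\in U_+$. For each finite $F\ni\varphi_0$, choose a self-adjoint $a_F$ with the prescribed signs on $F$ and $\varphi_0(a_F)=1$.

Let $\chi\in S$, $\varphi\in U_+$ and $\psi\in U_-$. By openness there is $C>0$, depending on these states, with $(\chi+C\varphi)/(1+C)\in U_+$ and $(\chi+C\psi)/(1+C)\in U_-$. For all sufficiently large $F$,
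$$-C\varphi(a_F)<\chi(a_F)<-C\psi(a_F). \tag{4}$$
Taking $\varphi=\varphi_0$ shows that every net $\chi(a_F)$ is eventually bounded below. The second inequality then shows that it is eventually bounded above.

Let $g(\chi)$ be its limit along a fixed cofinal ultrafilter. Then $g$ is affine, $g(\varphi_0)=1$, and $g$ vanishes outside $U_+\cup U_-$. Taking $\chi=\varphi_0$ in (4) shows that $g<0$ on $U_-$. Taking $\chi\in U_-$ then shows that $g>0$ on $U_+$.

Given $r\in\mathbb R$, choose $\chi_0\in S$ and $t\in(0,1]$ with $tr+(1-t)g(\chi_0)=0$. The sets $\{g>r\}$ and $\{g<r\}$ are the preimages of $U_\pm$ under the continuous map $\chi\mapsto t\chi+(1-t)\chi_0$. So $g$ is continuous. ∎

### Necessity

Both kinds of spectrum satisfy (A1) by Hahn–Banach, and (A2) is clear. They satisfy (A3) because spectra of elements are bounded and unitaries span the algebra. Formula (1) gives (A4).

The proof of Lemma 4.3 identifies $S$ with the state space, or the normal state space, under pointwise convergence. The Jordan decomposition gives (A5).

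For a C\*-algebra, $S$ is compact, and Kadison's function representation identifies its continuous affine functions with the self-adjoint elements. Lemma 5.2 gives (A6).

For a von Neumann algebra $M$, a continuous affine function on $S$ is norm-continuous. Since $S$ is bounded and convex, the function is bounded. It is therefore given by an element of $(M_*)^*=M$, and (A6) follows. The predual is weakly sequentially complete [T, III.5], so $S$ is sequentially complete. Ultraweakly closed right ideals have the form $pM$, so the quantale is von Neumann.

### Sufficiency

Assume (A1)–(A6). If $[u]$ is unitary in $Q$, then $u^*u=uu^*=c1$ with $c\neq0$, and applying a state shows that $c>0$. Hence $A$ is spanned by unitary elements.

The GNS representations of the members of $S$ are therefore bounded, uniformly on each element of $A$. Their direct sum is faithful. Identify $A$ with its image and put $N=A''$. Each $\omega\in S$ extends uniquely to a normal state of $N$.

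For $b\in A$, the functional $\omega(b^*\cdot b)$ is a nonnegative multiple of a member of $S$. These functionals come from a dense set of vectors in each GNS summand, and each summand reduces $N$. Consequently,
$$x=x^*\in N,\quad \omega(x)\ge0\ \text{ for all }\omega\in S\quad\Longrightarrow\quad x\ge0. \tag{5}$$
By Hahn–Banach, $S$ is weak\* dense in the state space of the norm closure of $A$, and norm dense in the normal state space of $N$. Moreover, (5) and Lemma 5.2 give
$$x=x^*\in N,\quad \hat x\text{ continuous on }S\quad\Longrightarrow\quad x\in A. \tag{6}$$
Uniform limits of continuous functions are continuous. So (6) shows that $A$ is a C\*-algebra.

**Part 1.** If $S$ is compact, it is the whole state space of $A$. Then $W$ is the Banach dual of $A$, and $Q=\operatorname{Max}A$.

**Part 2.** Suppose that $S$ is sequentially complete and $Q$ is von Neumann. By norm density, $S$ contains the restriction of every normal state of $N$. Hence $W=N_*|_A$. It remains to prove that $A=N$.

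For $X\subseteq A$, let $p\in N$ be the projection onto the closed span of the ranges of its members. We claim that $p\in A$.

Put $Y=\{y\in A:py=0\}$, and let $q\le1-p$ be its range projection. Let $r\in Q$ be the closed right ideal generated by $X\cup Y$. If $a\in A$ and $ar=0$, then $ap=0$, so $a^*\in Y$ and $aa^*=0$. Thus $r$ has zero left annihilator, and the von Neumann property gives $r=\top$. Since $1-p-q$ annihilates $r$ by ultraweak continuity, $p+q=1$.

For finite $F\subseteq X$ put $b_F=\sum_{x\in F}xx^*$. The net $b_F(b_F+1/n)^{-1}$ in $A$ increases to $p$, so $\hat p$ is lower semicontinuous. The same holds for $\hat q=1-\hat p$. Hence $\hat p$ is continuous, and (6) proves the claim.

Let $D$ be a maximal abelian \*-subalgebra of $A$, and let $(d_i)$ be a bounded increasing net of self-adjoint elements of $D$, with strong limit $d$. The spectral projection of $d$ for $(t,\infty)$ is the range projection of the family $(d_i-t)_+$. By the claim it lies in $A$. Hence $d\in A$, and $d\in D$ by maximality.

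We now use two published theorems.

- A monotone closed unital C\*-algebra of operators is weakly closed (Kadison; [P2, 2.4.4]). So every such $D$ is weakly closed.
- A C\*-algebra of operators whose maximal abelian \*-subalgebras are all weakly closed is itself weakly closed (Pedersen [P1]).

Thus $A=N$ and $Q=\operatorname{Max}_{uw}N$. ∎

## 6. Orientation and proof of Theorem C

Call four distinct collinear atoms $(a,b,c,d)$ *regular* if some projectivity of their line fixes $d$ and permutes $a,b,c$ cyclically. In a complex coordinate with $d=\infty$, this says that $a,b,c$ form an equilateral triangle:
$$c=(1-\zeta)a+\zeta b,\qquad \zeta=\exp(\pm i\pi/3).$$
So the regular quadruples fall into exactly two classes under projectivities.

An *orientation* is a choice of one class, whose members are called *positive*. A homomorphism is *oriented* if, whenever it sends a positive quadruple to four distinct atoms, the image is positive. By Theorem A, homomorphisms send atoms to atoms or $0$, so oriented homomorphisms are closed under composition. We orient $\operatorname{Max}A$ by taking $\zeta=\exp(i\pi/3)$.

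*Proof of Theorem C.* A linear \*-homomorphism preserves cross-ratios on every line on which it is injective. It therefore induces an oriented homomorphism. The functor is faithful, by (P2) and because a character is determined by its kernel. It is essentially surjective by Theorem B, since passing from $A$ to $\overline A$ reverses the orientation.

For fullness, let $h$ be oriented and apply Theorem A. If $n\le1$ there is nothing to prove. If $n\ge3$, the map $f$ must be linear, since a conjugate-linear map conjugates cross-ratios.

If $n=2$, restrict $h$ to a two-dimensional subspace that $\pi$ maps onto $\mathbb C^2$. With $\theta(0)=0$, orientation gives
$$\theta\big((1-\zeta)z+\zeta z'\big)=(1-\zeta)\theta(z)+\zeta\theta(z')\qquad(z,z'\in\mathbb C).$$
Setting each variable to zero in turn, and substituting back, shows that $\theta$ is additive and fixes $\zeta$. It is thus a field endomorphism that commutes with conjugation and fixes $\zeta$. So it is the identity, and $h=\operatorname{Max}(\iota\pi)$.

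The ultraweak case is identical. ∎

The proof of full faithfulness also covers the four small algebras, if their positive quadruples are defined by the same formula.

## 7. Proof of Theorem D

We recall the definition from [EK]. A *Girard couple* over $Q$ consists of:

- a quantale $C$, not necessarily unital or involutive, which is also a $Q$-bimodule;
- a join-preserving bimodule map $\phi:C\to Q$ with $\phi(c)c'=c\,\phi(c')=cc'$;
- an element $d\in C$ with $ac\le d\Leftrightarrow ca\le d$, such that the resulting Galois connection $c\mapsto c^\perp$ between $C$ and $Q$ is an order anti-isomorphism.

The couple is *strong* if $\phi(\top)=\top$.

Let $Q=\operatorname{Max}_{uw}M$. Let $\operatorname{Max}M_*$ be the $Q$-bimodule of norm-closed subspaces of the predual, with $(a\omega b)(x)=\omega(bxa)$. In any Girard couple,
$$a\le(bc)^\perp\iff ab\le c^\perp,\qquad a\le(cb)^\perp\iff ba\le c^\perp .$$
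Annihilators of subspaces of $M_*$ satisfy the same formulas. So sending $c$ to the preannihilator of $c^\perp$ identifies $C$ with $\operatorname{Max}M_*$ as a bimodule.

Conversely, any join-preserving bimodule map $\phi:\operatorname{Max}M_*\to Q$ with $\phi(c)c'=c\,\phi(c')$ gives a Girard couple. Take $cc'=\phi(c)c'$ and $d=\{\omega:\omega(1)=0\}$.

### The obstruction in types II and III

The largest subspace killed by $\phi$ is a closed sub-bimodule of $M_*$. It therefore equals $zM_*$ for a central projection $z$ [T, III.2.7]. It suffices to prove $z\ge1-z_I$, since then $\phi(\top)=\phi(z_IM_*)\subseteq z_IM$.

Suppose not. Then $(1-z)M$ has a nonzero summand of type II or III. By halving, this summand contains a partial isometry $v$ such that $p=v^*v\ne0$ is orthogonal to $vv^*$, and $N=pMp$ is $\sigma$-finite of type $\mathrm{II}_1$ or III. We obtain a contradiction by finding $0\ne\psi\in N_*=pM_*p$ with $\phi[\psi]=0$.

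**Lemma 7.1.** For $\psi\in N_*$, we have $\phi[\psi]\subseteq N$. If $x\in\phi[\psi]$ and $a,b\in N$ satisfy $a\psi=\psi b$, then $ax=xb$.

*Proof.* Put $\omega=\psi+v\psi v^*$ and let $y\in\phi[\omega]$. Since $\phi$ is a bimodule map, $s\omega t=0$ implies $syt=0$. In particular $pyv=v^*yp=0$. Also,
$$(a-v^*)\,\omega\,(p+vb)=a\psi-\psi b=0,$$
so $a(pyp)=(v^*yv)b$. The special case $a=b=p$ gives $v^*yv=pyp$. Thus $pyp$ has the required property. These elements are ultraweakly dense in $[p]\,\phi[\omega]\,[p]=\phi[\psi]$. ∎

**Type $\mathrm{II}_1$.** Let $\tau$ be a faithful normal tracial state on $N$. Choose orthogonal projections $p_n$, $n\ge1$, with centre-valued traces $2^{-n}$. Put
$$\psi=\sum_n n\,p_n\tau,\qquad k=\sum_n n^{-1}p_n .$$
Then $k\psi=\psi k=\tau$, so $(ck)\psi=\psi(kc)$ for every $c\in N$.

For $x\in\phi[\psi]$, Lemma 7.1 gives $ckx=xkc$. Hence $w=kx=xk$ is central in $N$. Each $p_n$ has full central support, so
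$$\|x\|\ge\|p_nx\|=n\|p_nw\|=n\|w\|$$
for all $n$. Thus $w=0$, and so $x=0$.

**Type III.** Let $\psi$ be a faithful normal state on $N$, with modular group $\sigma_t$. For entire analytic $b$, the KMS condition reads $\psi b=\sigma_{-i}(b)\psi$. By Lemma 7.1, $\phi[\psi]$ lies in
$$X=\{x\in N:\ \sigma_{-i}(b)x=xb\text{ for all entire }b\}.$$
This subspace is ultraweakly closed and $\sigma_t$-invariant. It is also self-adjoint: take adjoints and substitute $c=\sigma_i(b^*)$. If $X\ne0$, Gaussian averaging therefore gives a nonzero, self-adjoint, entire $x\in X$.

The closed range of $x$ is invariant under all entire elements, so the support of $x$ is central. The modular group fixes the centre, so $\sigma_{-i}(x)$ lives under that support. Taking $b=x$ gives $(\sigma_{-i}(x)-x)x=0$, and hence $\sigma_{-i}(x)=x$. Thus $x$ lies in the centralizer of $\psi$.

After changing the sign of $x$ if necessary, choose a spectral projection $q=1_{[\varepsilon,\infty)}(x)\ne0$ with $\varepsilon>0$. Let $k$ be the inverse of $xq$ in $qNq$. Both $q$ and $k$ lie in the centralizer.

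For entire $b\in qNq$ we have $\sigma_{-i}(b)=xbk$. So for $y\in qNq$,
$$\psi(byk)=\psi(yk\,xbk)=\psi(ybk).$$
By density, $y\mapsto\psi(yk)=\psi(k^{1/2}yk^{1/2})$ is a faithful finite normal trace on $qNq$. This is impossible in type III. Hence $\phi[\psi]=0$.

### The construction in type I

It suffices to construct a strong couple when $M$ is of type I. The general case follows by composing with $c\mapsto z_Ic$.

Write $M=\prod_jL^\infty(\Omega_j,\mu_j)\,\overline\otimes\,B(H_j)$. Let $Z$ be its centre, with measure $\mu=\sum\mu_j$, and let $\tau=\sum\mu_j\otimes\operatorname{Tr}$. Identify $M_*$ with $L^1(M,\tau)$. Every projection $q$ dominates an abelian projection with the same central support $\bar q$, so $\tau(q)\ge\mu(\bar q)$.

For $g\in L^1(M,\tau)$, let $\nu(g)\in L^1(Z,\mu)$ be the density of $z\mapsto\tau(z|g|)$. Then $\|\nu(g)\|_1=\|g\|_1$. For a central projection $z$ and a constant $t\ge0$,
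$$z\nu(g)\le t\quad\Longrightarrow\quad zg\in M\text{ and }\|zg\|\le t. \tag{7}$$
Indeed, let $q$ be the spectral projection of $z|g|$ for $(s,\infty)$, where $s>t$. Then $\tau(q)<\infty$ and
$$s\mu(\bar q)\le s\tau(q)\le\tau(\bar q|g|)\le t\mu(\bar q),$$
so $q=0$.

Say that a central projection $z$ *bounds* $g$ if $zg\in M$. By (7), these projections form a directed set with supremum $1$. Define
$$\phi(c)=\overline{\operatorname{span}}^{\,uw}\{zg:\ g\in c,\ z\text{ bounds }g\}.$$
This is a $Z$-submodule of $M$. Since $M\cap L^1$ is ultraweakly dense, $\phi(\top)=\top$.

*Joins.* For an ultraweakly closed $Z$-submodule $Y\subseteq M$, put
$$Y^\natural=\{g\in L^1:\ zg\in Y\text{ whenever }z\text{ bounds }g\}.$$
Then $\phi(c)\subseteq Y$ if and only if $c\subseteq Y^\natural$. So $\phi$ preserves joins provided each $Y^\natural$ is a closed subspace.

To verify $g\in Y^\natural$, it is enough to have $zg\in Y$ for some family of central projections with supremum $1$. This follows by taking finite joins, multiplying by any projection bounding $g$, and passing to the ultraweak limit. In particular, $Y^\natural$ is a linear subspace.

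For closedness, suppose $g_n\in Y^\natural$ and $\|g_n-g\|_1\le4^{-n}$. The function
$$F=\nu(g)+\sum_n2^n\nu(g_n-g)$$
is integrable, so the projections $z_t=1_{\{F\le t\}}$ increase to $1$. By (7), $z_t$ bounds $g$ and every $g_n$, and $z_tg_n\to z_tg$ in operator norm. Thus $z_tg\in Y$ for all $t$, and $g\in Y^\natural$.

*The identities.* It now suffices to check these on atoms. The space $[a]\,\phi[g]\,[b]$ is the closed span of the elements $zagb$ with $z$ bounding $g$. It is contained in $\phi[agb]$, and the membership criterion above gives the reverse inclusion. So $\phi$ is a bimodule map.

Finally, multiplication by central projections increasing to $1$ converges strongly to the identity on $L^1$. Hence both $\phi[g]\,[g']$ and $[g]\,\phi[g']$ equal the norm-closed span of
$$\{zgg':\ z\text{ bounds both }g\text{ and }g'\}.$$
This proves Theorem D. ∎
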